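\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\YES}{\texttt{YES}}
\newcommand{\neighborP}{\textsc{Neighbor}}
\newcommand{\degreeP}{\textsc{Degree}}
\newcommand{\adjacencyP}{\textsc{Adjacency}}
\renewcommand{\paragraph}[1]{\par\vspace{0.15cm}\noindent{\bf #1.}}

\title{One Local Rule for $3$- and $5$-Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanner is a sparse subgraph in which distances grow by at most a fixed
factor. A local computation algorithm (LCA) for spanners decides whether a
given edge belongs to such a subgraph after probing a small part of the input.
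Parter, Rubinfeld, Vakilian and Yodpinyanee proved that for $r\in\{2,3\}$ there
is an LCA for $(2r-1)$-spanners with $\tO(n^{1+1/r})$ edges, probe complexity
$\tO(n^{1-1/(2r)})$ and a seed of $O(\log^2 n)$ bits.

We give a short proof of this theorem, with one construction for both values
of $r$. We cut the adjacency lists at sampled vertices, join the pieces into
sequences, and keep an edge if it leads to a cluster that does not reappear
soon in its sequence. This replaces the cluster bucketing, the representatives
and the radius-two clusters of earlier proofs. When the vertices are named
$1,\dots,n$, the same argument gives the probe complexity $\tO(n^{1-1/r})$ of
Arviv, Chung, Levi and Pyne.
\end{abstract}

\section{Introduction}

A subgraph $H$ of a graph $G$ is a \emph{$k$-spanner} if the endpoints of
every edge of $G$ are at distance at most $k$ in $H$; the parameter $k$ is the
\emph{stretch}~\cite{PS}. Every $n$-vertex graph has a $(2r-1)$-spanner with
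$O(n^{1+1/r})$ edges~\cite{ADDJS}. For $r\in\{2,3\}$, the known dense graphs
of large girth show that this size cannot be improved.

\paragraph{Local computation of $3$- and $5$-spanners}
In the LCA model~\cite{RTVX,ARVX} the spanner is never written down. An
algorithm is asked about one edge at a time, and its answers must all describe
the same spanner, although they share nothing but a random seed. The main
theorem of Parter, Rubinfeld, Vakilian and Yodpinyanee~\cite[Theorem~1.1]{PRVY}
states that $3$- and $5$-spanners of nearly optimal size can be accessed in
this way with a sublinear number of probes, whatever the degrees are. Arviv,
Chung, Levi and Pyne~\cite{ACLP} later lowered the probe complexity, under the
additional assumption that the vertex IDs are $1,\dots,n$. Both papers build
the $5$-spanner as a union of several different constructions. We show that
one construction is enough.

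\subsection{Additional related work}

LCAs for sparse connected subgraphs were introduced by Levi, Ron and
Rubinfeld~\cite{LRR}. For larger stretch, the LCAs of~\cite{LL,PRVY,ACLP} have
probe complexity polynomial in the maximum degree. Bodwin and
Fleischmann~\cite{BF} study $3$- and $5$-spanners in a model that permits
$\tO(n^{3/2})$ preprocessing time. Other recent work treats random
inputs~\cite{BCM} and expanders~\cite{PW}. To our knowledge, the proofs closest
to ours are those of~\cite{PRVY,ACLP}; see Table~\ref{table:results}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
{\bf Reference} & {\bf Vertex IDs} & {\bf \# Edges} & {\bf Probe Complexity}\\
\hline\hline
\cite{PRVY} & arbitrary & $\tO(n^{1+1/r})$ & $\tO(n^{1-1/(2r)})$\\
\cite{ACLP} & $1,\dots,n$ & $\tO(n^{1+1/r})$ & $\tO(n^{1-1/r})$\\
\hline
Theorem~\ref{thm:main} & arbitrary & $O(n^{1+1/r}\log^2 n)$ & $O(n^{1-1/(2r)}\log n)$\\
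Theorem~\ref{thm:named} & $1,\dots,n$ & $O(n^{1+1/r}\log^2 n)$ & $O(n^{1-1/r}\log n)$\\
\hline
\end{tabular}
\caption{LCAs for $(2r-1)$-spanners of general graphs, $r\in\{2,3\}$.}
\label{table:results}
\end{table}

\subsection{Our results and techniques}

\paragraph{The tools we inherit}
As in the algorithm of Baswana and Sen~\cite{BS}, vertices attach themselves
to sampled neighbors, called \emph{centers}, and the resulting stars are the
clusters. From~\cite{PRVY} we take two devices. A vertex uses all sampled
vertices in an initial part of its adjacency list as centers, which makes
membership in a cluster cheap to test. Also, an edge is compared only with
edges that are near it in a list. From~\cite{ACLP} we take degree classes, with
fewer centers for higher degrees.

\paragraph{The obstacle for $5$-spanners}
For stretch $5$, one must also compare edges that leave different vertices of
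a cluster, so the cluster has to be listed. This calls for a center of low
degree. But if most neighbors of a vertex have high degree, then its low-degree
centers may lie far down its list, and the cheap membership test is lost.
Both~\cite{PRVY} and~\cite{ACLP} therefore divide the vertices of intermediate
degree into two types. One type is placed in low-degree clusters, which are
split into buckets and connected bucket by bucket. The other type samples
high-degree representatives and joins clusters of radius two, which need their
own connection rule.

\paragraph{Idea (I) -- Group edges instead of vertices}
We sample some low-degree vertices, called \emph{anchors}, and keep all their
edges. An anchor $s$ receives from a neighbor $w$ the part of the list of $w$
that runs from $s$ up to the next anchor. The concatenation of these parts is
the \emph{chain} of $s$. We never have to decide whether $w$ has chosen $s$,
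and a single probe tells us where the part begins. The part may be long, but
every step along it produces another edge of the chain. Hence a chain can be
read at constant cost per edge, whatever the degrees around it. Cutting at
positions determined by a hash value is familiar from content-defined
chunking~\cite{MCM}; its use for spanners appears to be new.

\paragraph{Idea (II) -- Look ahead}
A chain has no index, so we do not divide it into fixed buckets. We keep an
edge if it leads to a cluster that is absent from the next $B$ edges. The last
edge into each cluster then survives, which gives the stretch. Edges kept for
the same cluster are far apart, which gives the size. The same rule applies to
chains and to uncut lists. For $r=2$ the range of degrees allowed for anchors
is empty, and the stretch drops to $3$.

\begin{theorem}[$3$- and $5$-spanners]\label{thm:main}
Let $r\in\{2,3\}$. There is an LCA that, on any simple undirected $n$-vertex
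graph, with high probability gives access to a $(2r-1)$-spanner with
$O(n^{1+1/r}\log^2 n)$ edges and makes $O(n^{1-1/(2r)}\log n)$ probes per
query. Its seed has $O(\log^2 n)$ bits.
\end{theorem}

\begin{theorem}\label{thm:named}
If the vertex IDs are $1,\dots,n$, then Theorem~\ref{thm:main} holds with
$O(n^{1-1/r}\log n)$ probes per query.
\end{theorem}

\subsection{Discussion}

Theorem~\ref{thm:main} is the main theorem of~\cite{PRVY}, in the same model
and with explicit logarithmic factors. Our contribution is its proof, in which
the only randomness is one hash function and the only imported result is a
standard tail bound. Theorem~\ref{thm:named} recovers the probe bound
of~\cite{ACLP}; that paper also bounds the running time, which we do not. We do
not revisit the $O(k^2)$-spanners or the lower bound of~\cite{PRVY}.

\subsection{Model Definition and Preliminaries}

\paragraph{Graph notation}
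The input $G=(V,E)$ is simple and undirected, and $n=|V|$ is known. Vertices
have distinct, otherwise arbitrary, IDs of $O(\log n)$ bits. The neighbors of
$u$ form a list $\Gamma(u)$ in a fixed but arbitrary order. Each edge $\{u,v\}$
gives two \emph{arcs}, $(u,v)$ and $(v,u)$. The arc $(u,v)$ has \emph{tail} $u$
and \emph{head} $v$. Logarithms are to base $2$.

\paragraph{Local Computation Algorithms}
We use the three probes of~\cite{PRVY}. A \degreeP\ probe returns $\deg(u)$. A
\neighborP\ probe returns the $i$th entry of $\Gamma(u)$. An \adjacencyP\ probe
$\langle u,v\rangle$ returns the position of $v$ in $\Gamma(u)$, or $\bot$ if
$v$ does not occur. An LCA receives an edge and a random seed, makes probes,
and reports whether the edge lies in a subgraph $H$ that depends only on $G$
and the seed. ``With high probability'' (w.h.p.) means with probability at
least $1-n^{-c}$ over the seed, for any constant $c\ge1$ fixed in advance. We
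assume that $n$ exceeds a suitable constant, since otherwise all edges can be
kept.

\paragraph{Paper Organization}
Section~\ref{sec:lca} gives the construction and its analysis, assuming three
routine properties of the sampled vertices. Section~\ref{sec:bounded} derives
these properties from a short seed.

\section{LCA for $3$- and $5$-Spanners}\label{sec:lca}

\subsection{Vertex classification}

Let $q$ and $B$ be $n^{1/r}$ and $n^{1-1/(2r)}$, respectively, each rounded up
to a power of two. Then $B\ge\max\{q,n/q\}$, $qB^2\ge n^2$ and $q^3\ge n$. A
\emph{scale} is a number $b\in\{q,2q,4q,\dots\}$ with $b<n$; there are at most
$\log n$ scales. Put
\[
V_b=\{v: b<\deg(v)\le 2b\},\qquad d_b=\min\{b,B\}.
\]
The sets $V_b$ partition the vertices of degree greater than $q$. For every
scale $b$,
\begin{equation}\label{eq:par}
q\le d_b,\qquad nb/B\le qd_b,\qquad\text{and}\qquad
n\le qd_b\ \text{ if } b\ge n/q .
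\end{equation}
The middle inequality follows from $n\le qB$ when $d_b=b$, and from
$n^2\le qB^2$ when $d_b=B$. The other two follow from $B\ge\max\{q,n/q\}$.

The seed specifies a hash function $h:V\to[0,1)$, which is evaluated on IDs
without probes. Write $S(p)=\{x\in V:h(x)<p\}$. Let $\lambda=\Theta(\log n)$ be
a power of two, to be fixed in Section~\ref{sec:bounded}.

\begin{definition}[Centers and anchors]
The set $C(v)$ of \emph{centers} of $v\in V_b$ consists of the members of
$S(\lambda/d_b)$ among the first $d_b$ entries of $\Gamma(v)$. Vertices of
degree at most $q$ have no centers. If $b<n/q$, the \emph{anchors} of scale $b$
are the vertices of $V_b\cap S(1/q)$. Scales $b\ge n/q$ have no anchors.
\end{definition}

One \degreeP\ probe tells whether a vertex is an anchor, and of which scale.
One \degreeP\ probe and one \adjacencyP\ probe tell whether $t\in C(v)$. For
$r=2$ there are no anchors at all, because $b\ge q\ge n/q$.

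\begin{lemma}[Sampling]\label{lem:sample}
A seed of $O(\log^2 n)$ bits can specify $h$ so that, w.h.p.:
\begin{compactenum}[\quad(S1)]
\item $|S(1/q)|\le 2n/q$, and $|S(\lambda/d_b)|\le 2\lambda n/d_b$ for every
scale $b$;
\item $1\le|C(v)|\le2\lambda$ for every $v$ of degree greater than $q$;
\item for every scale $b<n/q$ and every $u$ with at least $\lambda q$ neighbors
in $V_b$, one of the first $\lambda q$ such neighbors is an anchor.
\end{compactenum}
\end{lemma}

The proof is in Section~\ref{sec:bounded}. The rest of this section is
deterministic.

\subsection{Arranging the arcs in sequences}

Fix a scale $b$. For each vertex $u$ with $\deg(u)\le2b$, write down the arcs
with tail $u$ in the order of $\Gamma(u)$. Cut this list just before each arc
whose head is an anchor of scale $b$. The piece before the first cut is the
\emph{prefix} of $u$. It may be empty, and it is the whole list if there is no
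cut. Every other piece begins with an arc $(u,s)$ to an anchor $s$, and is
called a \emph{run} of $s$. For example, if $s$ and $s'$ are the only anchors
of scale $b$ in $\Gamma(u)$, the pieces might be
\[
\underbrace{(u,a)}_{\text{prefix of }u}\quad
\underbrace{(u,s)\,(u,x)\,(u,y)}_{\text{a run of }s}\quad
\underbrace{(u,s')\,(u,z)}_{\text{a run of }s'} .
\]
An anchor $s$ has one run for each neighbor $w$ with $\deg(w)\le2b$. The
\emph{chain} of $s$ is the concatenation of these runs, in the order in which
their tails occur in $\Gamma(s)$.

The \emph{sequences} of scale $b$ are the prefixes and the chains. Each arc
whose tail has degree at most $2b$ occurs exactly once in them, so their total
length is at most $2nb$.

\begin{lemma}[Reading ahead]\label{lem:read}
Given a scale $b$ and an arc $(u,v)$ with $\deg(u)\le2b$, the next $B$ arcs of
its sequence (all remaining arcs, if there are fewer) can be listed with $O(B)$
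probes.
\end{lemma}

\begin{proof}
If $b\ge n/q$, the list of $u$ is uncut. We locate $v$ with an \adjacencyP\
probe and read on.

Otherwise $b<B$, so $O(B)$ probes suffice to read $\Gamma(u)$ and the degrees
of its entries. This reveals the piece containing $(u,v)$. If it is the prefix,
we are done. If it is a run of $s$, then $\deg(s)\le2b$, and we read
$\Gamma(s)$ and the degrees of its entries as well. This gives the tails $w$ of
the later runs of $s$, in order. For each of them, the \adjacencyP\ probe
$\langle w,s\rangle$ returns the start of the run, and we read $\Gamma(w)$ from
there until we meet the next anchor of scale $b$ or the end of the list. Runs
are nonempty, so this costs $O(1)$ probes per arc listed. We stop once we have
$B$ arcs.
\end{proof}

\subsection{The Final LCA}

\begin{definition}[Selected arcs]
An arc in a sequence of scale $b$ \emph{shows} a vertex $t$ if its head $v$
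lies in $V_b$ and $t\in C(v)$. The arc is \emph{selected} at scale $b$ if it
shows some vertex that none of the next $B$ arcs of the sequence shows.
\end{definition}

\noindent\fbox{\begin{minipage}{\dimexpr\textwidth-2\fboxsep-2\fboxrule\relax}
\textbf{Local construction of $H$.} Answer \YES\ if and only if one of the two
orientations $(u,v)$ of the query edge satisfies one of the following.
\begin{compactenum}[\quad(A)]
\item Both $u$ and $v$ have degree at most $q$.
\item $u$ is an anchor, or $u\in C(v)$.
\item For the scale $b$ with $v\in V_b$, we have $\deg(u)\le2b$ and $(u,v)$ is
selected at scale $b$.
\end{compactenum}
\end{minipage}}

\medskip
The subgraph $H$ depends only on $G$ and $h$, so the answers are consistent.

\begin{lemma}\label{lem:main}
If (S1)--(S3) hold, then
\begin{compactenum}[\quad(i)]
\item $H$ has $O(\lambda nq\log n)$ edges,
\item $H$ is a $(2r-1)$-spanner of $G$, and
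\item each query can be answered with $O(\lambda B)$ probes.
\end{compactenum}
\end{lemma}

\begin{proof}
\textbf{(i) Size.} Rule (A) keeps at most $nq$ edges. By (S1) there are at most
$2n/q$ anchors. Each has degree less than $2n/q$, so they have at most
$4n^2/q^2\le4nq$ incident edges. By (S2), at most $2\lambda n$ edges join a
vertex to one of its centers.

For rule (C), fix a scale $b$ and write $d=d_b$. Consider any family of at most
$2qd$ sequences of this scale, and split each one into consecutive blocks of
$B$ arcs, with a shorter last block if needed. By~\eqref{eq:par}, the number of
blocks is at most $2qd+2nb/B\le4qd$. Within a block, a vertex $t$ can cause the
selection of only one arc, namely the last one that shows $t$. Every vertex
shown belongs to $S(\lambda/d)$. By (S1), the family therefore contains at most
\[
4qd\cdot 2\lambda n/d=8\lambda nq
\]
selected arcs.

If $b\ge n/q$, there are at most $n\le qd$ sequences, so this bound covers all
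of them. If $b<n/q$, there are at most $2n/q\le2q^2\le2qd$ chains, so it covers
the chains. In that case (S3) says that each prefix has fewer than $\lambda q$
arcs with head in $V_b$, and only such arcs can be selected. Thus each scale
contributes at most $9\lambda nq$ edges.

\medskip\noindent
\textbf{(ii) Stretch.} Let $\{u,v\}$ be an edge with $\deg(u)\le\deg(v)$. If
$\deg(v)\le q$, it is kept by (A). Otherwise $v\in V_b$ for some $b$, and
$(u,v)$ lies in a sequence of scale $b$. By (S2) we can choose $t\in C(v)$. Let
$(u',v')$ be the last arc of this sequence that shows $t$; it exists because
$(u,v)$ shows $t$. This arc is selected, so by (C) and (B) the walk
$u',v',t,v$ lies in $H$.

If the sequence is a prefix, then $u'=u$, and we have a walk of length $3$ from
$u$ to $v$. If it is the chain of $s$, then $u$ and $u'$ are neighbors of the
anchor $s$. By (B), the walk $u,s,u',v',t,v$ of length $5$ lies in $H$. Chains
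occur only for $r=3$.

\medskip\noindent
\textbf{(iii) Probes.} Rules (A) and (B) take $O(1)$ probes. For (C), we list
$C(v)$ with $d_b\le B$ probes, and the next $B$ arcs by Lemma~\ref{lem:read}.
For each of these arcs and each of the at most $2\lambda$ vertices $t\in C(v)$,
we test with $O(1)$ probes whether the arc shows $t$.
\end{proof}

Since $q=O(n^{1/r})$, $B=O(n^{1-1/(2r)})$ and $\lambda=O(\log n)$,
Lemmas~\ref{lem:sample} and~\ref{lem:main} prove Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:named}]
Run the same construction with $B=\lceil n/q\rceil$ and $d_b=b$. Then
\eqref{eq:par} and $B\ge n/q$ still hold, and the proof of
Lemma~\ref{lem:sample} is unchanged. The only step affected is the listing of
$C(v)$ in part (iii), and only when $b\ge n/q$. There we proceed as
in~\cite{ACLP}. We find $S(\lambda/b)$ without probes by evaluating $h$ on
$1,\dots,n$, and test each of its members for membership in $C(v)$. By (S1)
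there are at most $2\lambda n/b\le2\lambda q$ of them. A query thus takes
$O(\lambda(B+q))=O(n^{1-1/r}\log n)$ probes.
\end{proof}

\section{Bounded Independence}\label{sec:bounded}

As in~\cite{PRVY}, logarithmic independence suffices for the sampling. We use
the following bound.

\begin{fact}[Bellare and Rompel~{\cite[Lemma~2.3]{BR}}]\label{fact:tail}
Let $\kappa\ge4$ be an even integer. Let $Z$ be a sum of $\kappa$-wise
independent random variables with values in $[0,1]$, and let
$\mu=\mathbb{E}Z$. For every $a>0$,
\[
\Pr\bigl[\,|Z-\mu|\ge a\,\bigr]\le
8\left(\frac{\kappa\mu+\kappa^2}{a^2}\right)^{\kappa/2}.
\]
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Let $\kappa$ be $(c+3)\log n$ rounded up to a power of two, and set
$\lambda=8\kappa$. For large $n$ we have $\lambda\le\min\{q,n/q\}$. Choose an
integer $\gamma=O(\log n)$ that is at least $\log n$ and at least the length of
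an ID. The seed is a uniformly random polynomial of degree less than $\kappa$
over the field with $2^\gamma$ elements, which takes
$\kappa\gamma=O(\log^2 n)$ bits. Let $h(x)$ be its value at the ID of $x$, read
as a $\gamma$-bit binary fraction. By interpolation, these values are uniform
and $\kappa$-wise independent. In particular, $\Pr[x\in S(p)]=p$ whenever
$p\in[1/n,1]$ is a power of two, as $1/q$ and $\lambda/d_b$ are.

For such a $p$ and a fixed set $X\subseteq V$ with $\mu=p|X|\ge\lambda$, apply
Fact~\ref{fact:tail} with $a=\mu$. Since
$\kappa/\mu+\kappa^2/\mu^2<1/4$, we have
\[
0<|X\cap S(p)|<2p|X|
\]
except with probability $8\cdot2^{-\kappa}\le8n^{-c-3}$. We use this for the
following pairs $(X,p)$:
\begin{compactitem}
\item for (S1), $X=V$, with $p=1/q$ and with each $p=\lambda/d_b$;
\item for (S2), $X$ is the set of the first $d_b$ neighbors of $v\in V_b$, and
$p=\lambda/d_b$;
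\item for (S3), $X$ is the set of the first $\lambda q$ neighbors of $u$ that
lie in $V_b$, and $p=1/q$.
\end{compactitem}
Each set $X$ depends only on $G$, and each pair has $p|X|\ge\lambda$. There are
at most $(n+1)(1+\log n)\le n^2$ pairs, so the total failure probability is at
most $8n^{-c-1}\le n^{-c}$.
\end{proof}

\end{document}
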